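\documentclass[12pt]{article}
\usepackage{amsthm, amsmath, amssymb}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newtheoremstyle{parentheses}{\topsep}{\topsep}{\itshape}{}{}{}{ }{\thmnumber{(#2)}}
\theoremstyle{parentheses}
\newtheorem{claim}{}

\DeclareMathOperator{\GF}{GF}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\AG}{AG}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\title{The growth rate of matroids representable over several fields of the same characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\cF$ be a set of fields of one characteristic, not all infinite, let $Q$ be the least order of a member of $\cF$, and let $q$ be the order of their largest common subfield. We show that, for large $r$, the largest simple rank-$r$ matroids representable over every field in $\cF$ have exactly $1+Q(q^{r-1}-1)/(q-1)$ elements. This settles a problem of Geelen, Gerards, and Whittle for fields of equal characteristic. We also determine the eventual growth rate of the $F$-representable matroids with no $\PG(n-1,F)$-minor, for every finite field $F$ whose order is neither a prime nor a square.
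\end{abstract}

\section{Introduction}

The \emph{growth-rate function} $h_{\cM}(r)$ of a class $\cM$ of matroids is the largest number of elements in a simple rank-$r$ member of $\cM$. For a set $\cF$ of fields, we write $\cM(\cF)$ for the class of matroids that are representable over all of them. Our main result is as follows.

\begin{theorem} \label{thm:main}
Let $\cF$ be a set of fields of the same characteristic, at least one of which is finite. Let $Q$ be the least order of a field in $\cF$, and let $q$ be the order of the largest field that embeds in every field in $\cF$. Then, for all sufficiently large $r$,
\[ h_{\cM(\cF)}(r) = 1+Q\,\frac{q^{r-1}-1}{q-1}. \]
\end{theorem}

Geelen, Gerards, and Whittle \cite[Problem 8.1]{GGW} ask for the growth-rate function of $\cM(\{F_1,F_2\})$ when $F_1$ is finite, and express the hope that its eventual value can be found in every instance. Theorem~\ref{thm:main} finds it whenever the two characteristics agree. When they differ the growth is quadratic, and we add nothing to what is known there; see \cite{GNW}.

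The case $Q=q$ of Theorem~\ref{thm:main} is trivial. The most general result that we know of beyond this has $Q=q^2$.

\begin{theorem}[Nelson, \cite{Nelson}] \label{thm:nelson}
If $j \geq 3$ is odd and $\cM=\cM(\{\GF(q^2),\GF(q^j)\})$, then $h_{\cM}(r)=\frac{q^{r+1}-1}{q-1}-q$ for all sufficiently large $r$.
\end{theorem}

Nelson and Van Zwam \cite{NvZ} later described the highly connected members of this class that have a large projective geometry minor. For general $\cF$, a theorem of Geelen and Nelson \cite{GN} shows that the growth rate is eventually $\frac{q^{r+k}-1}{q-1}-qd$ for some constants $k$ and $d$, but it gives no formula for them. Writing $Q=q^a$, Theorem~\ref{thm:main} says that $k=a-1$ and $d=\frac{q^{a-1}-1}{q-1}$.

Nelson \cite{Nelson} also found the eventual growth rate of the $F$-representable matroids with no $\PG(n-1,F)$-minor when $|F|$ is a square. One of our lemmas handles all the other finite fields of non-prime order. For such a field, the degree over the largest proper subfield is an odd prime.

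\begin{theorem} \label{thm:geometry}
Let $F=\GF(q^a)$, where $a$ is an odd prime and $\GF(q)$ is the largest proper subfield of $F$. Let $n\geq 2$, and let $N$ be a simple rank-$n$ $F$-representable matroid with more than $(q^{a(n-1)}-1)/(q-1)$ elements, such as $\PG(n-1,F)$ or $\AG(n-1,F)$. If $\cM$ is the class of $F$-representable matroids with no $N$-minor, then, for all sufficiently large $r$,
\[ h_{\cM}(r)=\frac{q^{r+k}-1}{q-1}, \qquad \text{where } k=(a-1)(n-1)-1. \]
\end{theorem}

One step of our proof resembles an argument of Geelen and Kapadia \cite{GK}, who proved that a $3$-connected, representable matroid with a large projective geometry minor over $\GF(q)$ is either $\GF(q)$-representable or has a $U_{2,q^2+1}$-minor. In their proof the geometry pins down the representation. An element that escapes the subfield is then moved, by contractions, onto a line, where it shows up as $q^2+1$ points. We do this with $a-1$ escaping directions at once, and the resulting line is the whole projective line over $\GF(q^a)$. The main step is the return journey: we show that this full line ties the representations over the different fields together so tightly that the number of points in the original matroid is determined. Geelen and Kapadia use the Hales--Jewett Theorem to obtain a suitable geometry; here that job is done by the theorem of Geelen and Nelson, which is also the only reason that $r$ must be large.

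\section{Projections of projective geometries} \label{sec:projections}

In this section we state two results about linear images of projective geometries and deduce Theorems~\ref{thm:main} and \ref{thm:geometry} from them. The two results are proved in Sections~\ref{sec:lines} and \ref{sec:proof}. We fix a prime power $q$ and write $[m]=(q^m-1)/(q-1)$. Dimensions of subspaces of $S$ or $T$ below are over $\GF(q)$.

Let $F$ be an extension field of $\GF(q)$. A \emph{system} over $F$ of \emph{rank} $r \geq 1$ is a finite $\GF(q)$-subspace $S$ of $F^r$ that spans $F^r$ over $F$. Its \emph{nullity} is $\dim S-r$. The vectors of $S$ represent a matroid $M(S)$, whose flats are subspaces of $S$. The flats of rank one and two are the \emph{points} and \emph{lines} of $S$. The \emph{weight} $w_P$ of a point $P$ is its dimension, and the weight of a non-zero vector is the weight of the point containing it. We denote the number of points by $\eps(S)$. Each one-dimensional subspace of $S$ lies in exactly one point, and $[w]=1+q[w-1]$, so
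\begin{equation} \label{eq:count}
\eps(S)=[\dim S]-q\sum_P [w_P-1].
\end{equation}

If $Z$ is a proper flat, then $S/Z$ is a system in the quotient of $F^r$ by the span of $Z$, and $M(S/Z)$ has the same simplification as $M(S)/Z$. When $Z$ is spanned by a vector $s$ of weight one we write $S/s$. This operation lowers the rank by one and \emph{does not change the nullity}.

For a set $\cF$ of extension fields of $\GF(q)$, an \emph{$\cF$-system} is a $\GF(q)$-space $S$ together with, for each $F\in\cF$, a $\GF(q)$-linear bijection onto a system over $F$, such that all of these systems give the same matroid on $S$. Non-zero subspaces of an $\cF$-system, and its quotients by proper flats, are again $\cF$-systems.

\begin{theorem} \label{thm:systems}
Let $\cF$ be a finite set of extension fields of $\GF(q)$ such that $\GF(q^a) \in \cF$ and no field larger than $\GF(q)$ embeds in every member of $\cF$. Then every $\cF$-system has nullity at most $a-1$, and every $\cF$-system of rank $r$ and nullity $a-1$ has exactly $1+q^a[r-1]$ points.
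\end{theorem}

\begin{theorem} \label{thm:heavy}
If $a$ is prime and $S$ is a rank-$r$ system over $\GF(q^a)$ with no point of weight one, then the simplification of $M(S)$ is $\PG(r-1,q^a)$.
\end{theorem}

In finite geometry the set of points of a system is called a linear set. When $a\leq q$, Theorem~\ref{thm:heavy} follows from a result of Csajb\'ok, Marino, and Pepe \cite{CMP}; we need it for all $q$.

Two known results connect growth rates with systems. A \emph{projection} of a matroid $G$ is a matroid obtained by extending $G$ and contracting the new elements; each of its flats is a flat of $G$. In the first result we have used the Growth Rate Theorem \cite{GKW} to phrase the hypothesis.

\begin{theorem}[Geelen, Nelson, \cite{GN}] \label{thm:gn}
Let $\cM$ be a minor-closed class that omits some simple rank-$2$ matroid, and suppose that $q$ is the largest prime power for which $\cM$ contains all $\GF(q)$-representable matroids. Then, for all sufficiently large $r$, some rank-$r$ member of $\cM$ with $h_{\cM}(r)$ points has the same simplification as a projection of a projective geometry over $\GF(q)$.
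\end{theorem}

The second is the Fundamental Theorem of Projective Geometry, in its form for morphisms whose image is not contained in a line. We state it in matroid language.

\begin{theorem}[see Faure, \cite{Faure}] \label{thm:faure}
Let $M$ be a projection, of rank $r\geq 3$, of the projective geometry of a finite $\GF(q)$-space $G$. Up to scaling of the vectors, every representation of $M$ over a field $F$ is given by a map $G\to F^r$ that is semilinear with respect to some embedding of $\GF(q)$ in $F$.
\end{theorem}

The kernel of this map is the subspace of loops of $M$, so it does not depend on $F$. We factor it out, and regard each $F$ as an extension of $\GF(q)$ by way of the embedding in the theorem. This shows that, if $M\in\cM(\cF)$, then $M$ has the same simplification as $M(S)$ for some $\cF$-system $S$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We write $Q=q^a$. For $F\in\cF$, we choose an $a$-dimensional $\GF(q)$-subspace $U$ of $F$ and let $S=U\oplus\GF(q)^{r-1}\subseteq F^r$. Let $\pi$ be the projection onto the last $r-1$ coordinates. A subspace $X$ of $S$ has rank $\dim\pi(X)$ if $X\cap U=0$, and rank $\dim\pi(X)+1$ otherwise. So $M(S)$ does not depend on $F$, and it belongs to $\cM(\cF)$. All points other than $U$ have weight one, so $\eps(S)=1+[r+a-1]-[a]=1+q^a[r-1]$.

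For the upper bound we may replace $\cF$ by a finite subset with the same values of $Q$ and $q$. The class $\cM(\cF)$ omits $U_{2,Q+2}$, and it contains $\PG(2,q')$ only if $\GF(q')$ embeds in every member of $\cF$. By Theorems~\ref{thm:gn} and \ref{thm:faure}, for large $r$ there is a rank-$r$ $\cF$-system $S$ with $\eps(S)=h_{\cM(\cF)}(r)$. By Theorem~\ref{thm:systems}, either $\eps(S)=1+q^a[r-1]$, or $S$ has nullity at most $a-2$. In the latter case $\eps(S)\leq[r+a-2]<q^{r+a-2}\leq q^a[r-1]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:geometry}]
Note that $n+k=a(n-1)$. We choose $\theta\in F\setminus\GF(q)$, so that $1,\theta,\theta^2$ are independent over $\GF(q)$. Let $S_0\subseteq F^2$ be the $\GF(q)$-span of $(1,0)$, $(0,1)$, and $(\theta,\theta^2)$. For $r\geq 2k$, the system $S=S_0^k\oplus\GF(q)^{r-2k}$ has rank $r$ and nullity $k$. In any non-trivial $F$-linear relation among the natural basis vectors of $S$, some three coefficients are a non-zero multiple of $(\theta,\theta^2,-1)$, so the coefficients span a $\GF(q)$-space of dimension at least three. A point of weight at least two would give a non-trivial relation with all its coefficients in a two-dimensional space. Hence $\eps(S)=[r+k]$. If $Z$ is a flat of rank $r-n$, then $\dim S/Z\leq n+k$, so $\eps(S/Z)\leq[a(n-1)]<|E(N)|$. Thus $M(S)\in\cM$.

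The class $\cM$ contains all $\GF(q)$-representable matroids, since $|E(N)|>[n]$, but not all $F$-representable matroids. By Theorems~\ref{thm:gn} and \ref{thm:faure}, it now suffices to show that a system $S$ over $F$ with rank at least $n$ and nullity greater than $k$ has a $\PG(n-1,F)$-minor. We contract points of weight one until the rank is $n$ or none remains. In the second case Theorem~\ref{thm:heavy} applies. In the first case we have a subspace of $F^n$ of dimension greater than $a(n-1)$, and this meets every one-dimensional $F$-subspace non-trivially.
\end{proof}

\section{Systems of rank two} \label{sec:lines}

We let $\Omega$ be an algebraically closed field that contains $\GF(q)$ and all the fields under discussion, and let $\sigma$ be its automorphism $x\mapsto x^q$. We write $A=\GF(q^a)$. If $\cF$ is as in Theorem~\ref{thm:systems}, then the subfields $A\cap F$, for $F\in\cF$, intersect in $\GF(q)$.

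Let $T\subseteq\Omega^2$ be a system of rank two and dimension $t$. We write $T_\Omega=T\otimes_{\GF(q)}\Omega$ and let $E$ be its dual space. We identify $\bigwedge^2E$ with the space of alternating forms on $T_\Omega$. A linear or bilinear form $x$ is determined by its values on $T$, and $x^\sigma$ denotes the form obtained by applying $\sigma$ to these values. We also let $\sigma$ act on $T_\Omega$ through the second factor, so that $x^\sigma(g^\sigma)=x(g)^q$ for $x\in E$ and $g \in T_\Omega$.

We will repeatedly use the following consequence of Moore's determinant (see \cite[Section 1.3]{Goss}).

\begin{lemma} \label{lem:moore}
If $x\in E$ has kernel $P$ on $T$, then any $t-\dim P$ consecutive terms of the sequence $(x^{\sigma^j})_{j\in\Z}$ form a basis of the annihilator of $P$ in $E$.
\end{lemma}

Let $V\subseteq E$ be the span of the two coordinate functions, and let $\omega\in\bigwedge^2V$ be the determinant form. We write $V_j=V^{\sigma^j}$ and $\omega_j=\omega^{\sigma^j}$. For each point $P$ there is an element $x_P\in V$, unique up to scaling, whose kernel on $T$ is $P$; we may take $x_P=\omega(s,\cdot)$ for any non-zero $s\in P$. The non-zero elements of $V$ that are not multiples of any $x_P$ are injective on $T$. By Lemma~\ref{lem:moore} the spaces $V_j$ span $E$, so no non-zero vector of $T_\Omega$ is in the radical of every $\omega_j$.

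Let $\cB(T)$ be the space of alternating forms on $T_\Omega$ that vanish on $P\times P$ for every point $P$. It depends only on the matroid $M(T)$, it has a basis of forms with values in $\GF(q)$ on $T$, and it contains every $\omega_j$. For $\beta\in\cB(T)$ and $x\in V$, we define
\[ \Phi_\beta(x)=\beta\wedge x\wedge x^\sigma\wedge\cdots\wedge x^{\sigma^{t-3}}\ \in\ \textstyle\bigwedge^tE\cong\Omega. \]
This is a homogeneous polynomial of degree $[t-2]$ on the two-dimensional space $V$. It plays the part of the R\'edei polynomial in the proof, by De Beule and Van de Voorde \cite{DBV}, that $\eps(T)\geq q^{t-1}+1$ when $T$ has a point of weight one.

\begin{lemma} \label{lem:phi}
Let $\beta\in\cB(T)$.
\begin{enumerate}[(i)]
\item If $P$ is a point of weight $w$ and $v\in V$ is not a multiple of $x_P$, then the polynomial $\Phi_\beta(x_P+\xi v)$ is divisible by $\xi^{[w-1]}$, and its coefficient of $\xi^{[w-1]}$ is
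\[ \beta\wedge v\wedge\cdots\wedge v^{\sigma^{w-2}}\wedge x_P^{\sigma^{w-1}}\wedge\cdots\wedge x_P^{\sigma^{t-3}}. \]
\item If $\eps(T)<q^{t-1}+1$, then $\Phi_\beta=0$. If $\eps(T)=q^{t-1}+1$, then the forms $\beta$ with $\Phi_\beta=0$ make up a subspace of codimension at most one in $\cB(T)$.
\item If $\Phi_\beta=0$, then $\beta(s,\cdot)\wedge\omega_0(s,\cdot)\wedge\cdots\wedge\omega_{t-3}(s,\cdot)=0$ for every extension field $K$ of $\Omega$ and every $s\in T\otimes K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P^0$ be the annihilator of $P$, which has dimension $t-w$. Then $\beta\in P^0\wedge E$, and $(x_P+\xi v)^{\sigma^j}=x_P^{\sigma^j}+\xi^{q^j}v^{\sigma^j}$ with $x_P^{\sigma^j}\in P^0$. So a non-zero term in the expansion takes $x_P^{\sigma^j}$ from at most $t-w-1$ of the $t-2$ factors, and takes $\xi^{q^j}v^{\sigma^j}$ from at least $w-1$ of them. The smallest possible exponent of $\xi$ is $[w-1]$, and it occurs only when these are the first $w-1$ factors. This proves (i).

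By \eqref{eq:count}, we have
\begin{equation} \label{eq:line}
\eps(T)-(q^{t-1}+1)=q\Big([t-2]-\sum_P[w_P-1]\Big).
\end{equation}
Under the first hypothesis of (ii), part (i) therefore gives $\Phi_\beta$ more zeros than its degree. Under the second, it determines $\Phi_\beta$ up to a scalar.

For (iii), let $v_1,v_2$ be a basis of $V$ and expand $\Phi_\beta(\xi_1v_1+\xi_2v_2)$. Distinct subsets of $\{1,q,\ldots,q^{t-3}\}$ have distinct sums, so distinct terms give distinct monomials. Hence $\Phi_\beta=0$ implies that $\beta\wedge x_0\wedge\cdots\wedge x_{t-3}=0$ for all choices of $x_j\in V_j\otimes K$. We take $x_j=\omega_j(s,\cdot)$, which vanishes at $s$, and take the interior product with $s$.
\end{proof}

The next lemma provides points of weight one. Its proof differentiates a linear relation at a generic vector; compare Lov\'asz's treatment of generic hyperplane sections in \cite{Lovasz}.

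\begin{lemma} \label{lem:heavy}
Let $T$ be a rank-two system over $A$ with no point of weight one.
\begin{enumerate}[(i)]
\item If $a$ is prime, then $\eps(T)=q^a+1$.
\item If $\cF$ is as in Theorem~\ref{thm:systems}, then $T$ is not the system over $A$ of any $\cF$-system.
\end{enumerate}
\end{lemma}

\begin{proof}
If every weight is at least three, then a hyperplane of $T$ has the same number of points and has no point of weight one. So we may assume that $T$ has a point $P$ of weight exactly two. Since $\eps(T)\leq[t]/[2]<q^{t-1}+1$, Lemma~\ref{lem:phi}(ii) shows that $\Phi_\beta=0$ for all $\beta\in\cB(T)$.

Let $e_1,\ldots,e_t$ be a basis of $T$, let $y=(y_1,\ldots,y_t)$ be indeterminates, and set $K_0=\GF(q)(y)$ and $K=\Omega(y)$. We let $s=\sum y_ie_i$ and $x_j=\omega_j(s,\cdot)$. The forms $x_0,\ldots,x_{t-3}$ are independent over $K$, because by Lemma~\ref{lem:moore} they are independent when $s$ is specialized to a non-zero vector of $P$. By Lemma~\ref{lem:phi}(iii), for each $\beta\in\cB(T)$ there are $\mu_j\in K$ such that
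\begin{equation} \label{eq:relation}
\beta(s,\cdot)=\sum_{j=0}^{t-3}\mu_j\,\omega_j(s,\cdot).
\end{equation}
So the space of vectors $u\in T\otimes K$ with $\beta(s,u)=0$ for all $\beta\in\cB(T)$ has dimension two. It is defined by equations over $K_0$, so it has a basis $s,s'$ with $s'\in T\otimes K_0$.

If $\beta\in\cB(T)$ has rank two, then $\beta(s,\cdot)\neq0$ and $\beta(s,s')=0$, so $\beta(s',\cdot)=\lambda_\beta\,\beta(s,\cdot)$ for some $\lambda_\beta\in K$. If the values of $\beta$ on $T$ lie in a field $F$, then $\lambda_\beta\in F(y)$. We write $\lambda_j$ for $\lambda_{\omega_j}$. Then $\lambda_j\in A(y)$ is obtained from $\lambda_0$ by applying $\sigma^j$ to its coefficients. No $\lambda_j$ lies in $K_0$, for otherwise they would all be equal, and $s'-\lambda_0s$ would be in the radical of every $\omega_j$.

We now differentiate \eqref{eq:relation} with respect to $y_i$ and evaluate the resulting linear forms at $s'$. Since $\omega_j(s,s')=0$, we get $\beta(e_i,s')=\sum_j\mu_j\omega_j(e_i,s')$ for each $i$. When $\beta$ has rank two, this says that $\lambda_\beta\sum_j\mu_jx_j=\sum_j\mu_j\lambda_jx_j$. Some $\mu_j$ is non-zero, and so
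\begin{equation} \label{eq:ratio}
\lambda_\beta\in\{\lambda_0,\ldots,\lambda_{t-3}\}.
\end{equation}

Suppose that $a$ is prime. If $t-2<a$, then \eqref{eq:ratio} with $\beta=\omega_{t-2}$ shows that some $\lambda_j$ is fixed by a generator of the Galois group of $A(y)$ over $K_0$, a contradiction. Thus $t\geq a+2$, and $T$ meets each one-dimensional $A$-subspace of $A^2$ non-trivially. This proves (i).

Now suppose that $T$ comes from an $\cF$-system. For each $F\in\cF$, the determinant form of the system over $F$ is a rank-two member of $\cB(T)$. By \eqref{eq:ratio}, some $\lambda_j$ lies in $A(y)\cap F(y)=(A\cap F)(y)$. This field is invariant under $\sigma$, so it contains $\lambda_0$. As this holds for all $F\in\cF$, we have $\lambda_0\in K_0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:heavy}]
By Lemma~\ref{lem:heavy}(i), each line of $S$ has $q^a+1$ points. So the points of $S$ form a spanning subset of $\PG(r-1,q^a)$ that contains the line through any two of its members.
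\end{proof}

We end this section with the line onto which everything will be contracted.

\begin{lemma} \label{lem:full}
If $T$ is a rank-two system over $A$ of dimension $a+1$, then $\eps(T)=q^a+1$, the vectors of weight one span $T$, and $\omega_0,\ldots,\omega_{a-1}$ form a basis of $\cB(T)$.
\end{lemma}

\begin{proof}
By its dimension, $T$ meets each one-dimensional $A$-subspace of $A^2$ non-trivially. So $\eps(T)=q^a+1$ and, by \eqref{eq:line}, $\sum_P[w_P-1]=[a-1]$. Suppose that a hyperplane $H$ of $T$ contains every vector of weight one. There are $q^a$ one-dimensional subspaces outside $H$. A point $P\not\subseteq H$ has weight at least two and contains $q^{w_P-1}\leq q[w_P-1]$ of them. Thus $q^a\leq q[a-1]$, which is false.

For each $s$ of weight one, the forms $\omega_j(s,\cdot)$, for $j\in\Z/a\Z$, are independent by Lemma~\ref{lem:moore}. So the $\omega_j$ are independent, and it remains to show that $\dim\cB(T)\leq a$. We apply Lemma~\ref{lem:phi}(ii) to each of the $a$ systems obtained from $T$ by applying a power of $\sigma$ to the coordinates. These have the same points as $T$, and we obtain $a$ subspaces of $\cB(T)$, each of codimension at most one. If $\beta$ lies in all of them and $s$ has weight one, then Lemma~\ref{lem:phi}(iii) shows that $\beta(s,\cdot)$ is in the span of any $a-1$ of the $a$ independent forms $\omega_j(s,\cdot)$. Hence $\beta(s,\cdot)=0$. Such vectors $s$ span $T$, so $\beta=0$.
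\end{proof}

\section{The proof of Theorem \ref*{thm:systems}} \label{sec:proof}

For a rank-$r$ $\cF$-system $S$ and $F\in\cF$, we write $\varphi_F:S^r\to F$ for the determinant of the system over $F$. A change of coordinates multiplies it by a non-zero scalar. If $s$ has weight one, then $\varphi_F(s,\cdot,\ldots,\cdot)$ is the determinant of $S/s$. In rank two, the notation of Section~\ref{sec:lines} will always refer to the system over $A$.

\begin{proof}[Proof of Theorem~\ref{thm:systems}]
By Lemma~\ref{lem:heavy}(ii), every line of an $\cF$-system contains a point of weight one. So we can contract such points until the rank is one, without changing the nullity. A rank-one system over $A$ has dimension at most $a$, and this proves the first assertion.

We call an $\cF$-system \emph{full} if its nullity is $a-1$. Contracting a point of weight one leaves a full system full. Doing so until the rank is one shows that, in a full system, $\varphi_A$ takes every value in $A$.

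\begin{claim} \label{clm:linear}
If $S$ is full and has rank $r\geq2$, then the vectors of weight one span $S$, and for each $F\in\cF$ there is an injective $\GF(q)$-linear map $L:A\to F$ with $\varphi_F=L\circ\varphi_A$.
\end{claim}

Suppose first that $r=2$. By Lemma~\ref{lem:full}, the vectors of weight one span $S$, and $\varphi_F=\sum_jc_j\omega_j$ for some $c_j\in\Omega$. So $\varphi_F=L\circ\varphi_A$, where $L(x)=\sum_jc_jx^{q^j}$. If $s$ has weight one, then $\varphi_A(s,\cdot)$ maps $S$ onto $A$ and has the same kernel as $\varphi_F(s,\cdot)$. Hence $L$ maps $A$ injectively into $F$.

Now let $r\geq3$. By induction, for each $s$ of weight one there is a suitable map $L_s$ with $\varphi_F(s,\cdot,\ldots,\cdot)=L_s\circ\varphi_A(s,\cdot,\ldots,\cdot)$. We fix $s_0$ of weight one, and let $X$ be the set of vectors of $S$ whose images in $S/s_0$ have weight one. By induction, $X$ spans $S$. For $s\in X$, the subspace $\langle s_0,s\rangle$ is a two-dimensional line, so $s$ has weight one and $S/\langle s_0,s\rangle$ is full. Thus $\varphi_A(s_0,s,\cdot,\ldots,\cdot)$ takes every value in $A$, and it follows that $L_s=L_{s_0}$. The multilinear map $\varphi_F-L_{s_0}\circ\varphi_A$ therefore vanishes whenever its first argument is in $X$, so it is zero. This proves (\ref{clm:linear}).
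\medskip

The main point of the next claim is that, from a few given representations of the full line, we get an irreducible family of forms of rank at most two.

\begin{claim} \label{clm:family}
If $S$ is full and has rank two, then the forms of rank at most two in $\cB(S)$ are not contained in any finite union of proper subspaces of $\cB(S)$.
\end{claim}

We index by $\Z/a\Z$, and for $c\in\Omega^a$ we write $\beta_c=\sum_jc_j\omega_j$. By Lemma~\ref{lem:full}, each member of $\cB(S)$ has this form for a unique $c$. Its \emph{support} is the set of $j$ with $c_j\neq0$. Let $Y$ be the set of forms in $\cB(S)$ with rank at most two and support $\Z/a\Z$. It suffices to show that $Y$ is irreducible and spans $\cB(S)$.

The $a$ conjugates of the inclusion $S\subseteq A^2$ embed $S_\Omega$ in $W=\bigoplus_j\Omega^2$. Then $\beta_c$ is the restriction of the form $b_c=\sum_jc_j\det_j$ on $W$, where $\det_j$ is the determinant on the $j$th summand. Let $R$ be the orthogonal complement of $S_\Omega$ under $b_{\mathbf 1}$, where $\mathbf{1}=(1,\ldots,1)$; it has dimension $a-1$. If every $c_j$ is non-zero, then the orthogonal complement of $S_\Omega$ under $b_c$ is $c^{-1}R$, where $c^{-1}=(c_j^{-1})_j$ acts by scaling the summands. So $\beta_c$ has rank $a+1-\dim(S_\Omega\cap c^{-1}R)$. This is at most two if and only if $c^{-1}R\subseteq S_\Omega$, that is,
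\[ \sum_jc_j^{-1}\det\nolimits_j(u,u')=0\qquad\text{for all }u,u'\in R. \]
These equations are linear in $c^{-1}$. Thus $Y$ is the image under a morphism of an open subset of a linear space, and it is irreducible if it is non-empty.

For $F\in\cF$, the conjugates $\varphi_F^{\sigma^j}$ lie in $\cB(S)$, and they span it, by Lemma~\ref{lem:moore} applied to $\varphi_F(s,\cdot)$ for some $s$ of weight one. Since $Y$ is invariant under $\sigma$, we need only show that some $\varphi_F$ is in the span of $Y$. Let $J_F$ be the support of $\varphi_F$, and let $A\cap F=\GF(q^{d_F})$. The integers $d_F$ generate $\Z/a\Z$. Some automorphism of $\Omega$ fixes $F$ pointwise and acts on $A$ as $\sigma^{d_F}$, and so $J_F+d_F=J_F$. In particular, if $\cF$ consists of $A$ and one other field $F$, then $d_F=1$ and $\varphi_F\in Y$. The next three paragraphs are needed only for larger sets $\cF$.

We may assume that every $J_F$ is a proper subset of $\Z/a\Z$. For a non-empty set $J\subseteq\Z/a\Z$, let $V_J=\sum_{j\in J}V_j$. If $s$ has weight one, then the forms $\omega_j(s,\cdot)$, for $j\in J$, are independent and lie in the hyperplane of $V_J$ that vanishes at $s$. So $\dim V_J\geq|J|+1$; we call $J$ \emph{tight} if equality holds. Singletons are tight, as are translates of tight sets. By submodularity, if two tight sets meet, then their union and intersection are tight. A form with support $J$ is obtained by restricting a non-degenerate form in dimension $2|J|$ to a subspace of dimension $\dim V_J$, so its rank is at least $2\dim V_J-2|J|$. Hence every $J_F$ is tight.

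Consider the maximal proper tight sets. If they are pairwise disjoint, then they are the cosets of a proper subgroup. Each $J_F$ lies in one coset, so the subgroup contains every $d_F$, a contradiction. So two of them meet, their union is $\Z/a\Z$, and one of them, say $J$, has more than $a/2$ elements. Any two distinct translates of $J$ meet, and so have union $\Z/a\Z$. Their complements are therefore the cosets of a subgroup $H$ of index at least three. Taking intersections shows that any union of $l\geq1$ cosets is tight, so the sum of any $l$ of the spaces $V_C$, for cosets $C$, has dimension $l|H|+1$. The cases $l=1,2,3$ show that all the $V_C$ contain a common non-zero vector $v$, unique up to scaling. The spaces $V_C/\langle v\rangle$ are then independent.

We choose $F$ with $d_F\notin H$, so that $J_F$ meets at least two cosets. It contains every coset $C$ that it meets, for otherwise its union with the complement of $C$ would contradict the maximality of that complement. We write $\varphi_F=\sum_{C\subseteq J_F}\gamma_C$, where $\gamma_C\in\cB(S)$ has support $C$ and so lies in $\bigwedge^2V_C$. Modulo $v$, the rank of $\varphi_F$ is the sum of the ranks of the $\gamma_C$. If some $\gamma_C$ were non-zero modulo $v$, then it would be the only one, and both factors of the decomposable form $\varphi_F$ would lie in $V_C$. Then $\varphi_F-\gamma_C$ would lie in both $\bigwedge^2V_C$ and $\bigwedge^2\sum_{C'\neq C}V_{C'}$, so it would be zero, although $J_F\neq C$. Thus each $\gamma_C$ lies in $v\wedge E$. By applying powers of $\sigma$, we obtain a form $\gamma_C\in\cB(S)\cap(v\wedge E)$ with support $C$ for each of the remaining cosets too. Every linear combination of all the $\gamma_C$ with non-zero coefficients is in $Y$. So the span of $Y$ contains each $\gamma_C$, and hence $\varphi_F$. This proves (\ref{clm:family}).
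\medskip

We now transfer this family from the full line to the lines of $S$ itself.

\begin{claim} \label{clm:transfer}
Let $T$ be a line of dimension $t$ in a full system $S$, and let $\cL\subseteq\cB(T)$ be the span of the forms $\omega_j$ of $T$. Then $\dim\cL\leq t-1$, and the forms of rank at most two in $\cL$ are not contained in any finite union of proper subspaces of $\cL$.
\end{claim}

If $S$ has rank two, then this follows from Lemma~\ref{lem:full} and (\ref{clm:family}). If $S$ has rank at least four, then we choose $s\in S$ whose image in $S/T$ has weight one. Now $s$ has weight one and $T+\langle s\rangle$ is a flat, so $T$ is also a line of the full system $S/s$. We may therefore assume that $S$ has rank three.

By (\ref{clm:linear}), there is a vector $s\notin T$ of weight one. Then $T$ embeds in the full rank-two system $S/s$, whose determinant restricts to a non-zero multiple of $\omega$ on $T$. So restriction maps $\cB(S/s)$ onto $\cL$, and the second assertion follows from (\ref{clm:family}).

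For $F\in\cF$, let $\psi_F$ be the determinant of $T$ over $F$, so that $\psi_A=\omega$, and let $\pi_F:S/T\to F$ be the embedding of the rank-one system $S/T$. In suitable coordinates, $\varphi_F(u,u',z)=\psi_F(u,u')\pi_F(z+T)$ for $u,u'\in T$ and $z\in S$. Let $U\subseteq A$ be the $\GF(q)$-span of the values of $\omega$ on $T$, and let $L$ be as in (\ref{clm:linear}). We fix a non-zero $z_0\in S/T$ and define an injective linear map $\rho_F:U\to F$ by $\rho_F(x)=L(x\,\pi_A(z_0))/\pi_F(z_0)$. Then $\rho_F\circ\omega=\psi_F$, and so, by linearity,
\[ L(x\,\pi_A(z))=\rho_F(x)\,\pi_F(z)\qquad\text{for all }x\in U\text{ and }z\in S/T. \]
As $L$ is injective, two vectors of $U\oplus(S/T)$ have dependent images under $(x,z)\mapsto(x,\pi_A(z))$ exactly when they have dependent images under $(x,z)\mapsto(\rho_F(x),\pi_F(z))$. These maps therefore make $U\oplus(S/T)$ into an $\cF$-system of rank two. Its dimension is $\dim U+(a+2-t)$ and its nullity is at most $a-1$, so $\dim U\leq t-1$. Each $\omega_j$ is the composition of $\omega$ with a $\GF(q)$-linear map $U\to\Omega$, so $\dim\cL\leq\dim U$. This proves (\ref{clm:transfer}).

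\begin{claim} \label{clm:short}
Each line $T$ of dimension $t$ in a full system has exactly $q^{t-1}+1$ points.
\end{claim}

We may assume that $t\geq3$. Let $\cL$ be as in (\ref{clm:transfer}). Since $T$ has a point of weight one, $\omega_0,\ldots,\omega_{t-2}$ are independent, so they form a basis of $\cL$. For $0\leq j\leq t-3$ and $x\in V$ we have $\omega_j\wedge x^{\sigma^j}=0$, and so $\Phi_{\omega_j}=0$. Thus, for every $\beta\in\cL$, the polynomial $\Phi_\beta$ is a scalar multiple of $\Phi=\Phi_{\omega_{t-2}}$. We will show that $\Phi$ vanishes to order exactly $[w_P-1]$ at each $x_P$, and that it has no other zeros on the projective line of $V$. Since $\Phi$ has degree $[t-2]$, the claim then follows from \eqref{eq:line}.

First, suppose that $z\in V$ is injective on $T$ and that $\Phi(z)=0$. Any $t$ consecutive conjugates of $z$ form a basis of $E$. Let $g\in T_\Omega$ be a non-zero vector on which $z,z^\sigma,\ldots,z^{\sigma^{t-2}}$ vanish, and let $g_m=g^{\sigma^m}$. Then $z^{\sigma^j}(g_m)$ is zero for $m\leq j\leq m+t-2$ and is non-zero for $j=m-1$. Hence any $t$ consecutive vectors $g_m$ form a basis of $T_\Omega$, and $g_{-1},g_0$ span the common kernel of $z,\ldots,z^{\sigma^{t-3}}$. For each $\beta\in\cL$ we have $\Phi_\beta(z)=0$, which says that $\beta(g_{-1},g_0)=0$. As $\cL$ is invariant under $\sigma$, it follows that $\beta(g_{m-1},g_m)=0$ for all $m$ and all $\beta\in\cL$. No $g_m$ is in the radical of every member of $\cL$. So, by (\ref{clm:transfer}), there is a form $\beta\in\cL$ of rank two whose radical contains none of $g_0,\ldots,g_{t-1}$. In the two-dimensional quotient of $T_\Omega$ by this radical, the images of these vectors are non-zero and consecutive ones are parallel. So they do not span the quotient, a contradiction.

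Now let $P$ be a point of weight $w$, and let $v\in V$ be independent of $x_P$. By Lemma~\ref{lem:phi}(i), it suffices to find $\beta\in\cL$ that does not vanish on the common kernel of
\[ v,\ldots,v^{\sigma^{w-2}},\ x_P^{\sigma^{w-1}},\ldots,x_P^{\sigma^{t-3}}. \]
Write $P_\Omega=P\otimes\Omega$. By Lemma~\ref{lem:moore}, the first $w-1$ of these forms are independent on $P_\Omega$, while the other $t-w-1$ vanish on $P_\Omega$ and are independent. So the common kernel has a basis $p,p'$ with $p\in P_\Omega$ and $p'\notin P_\Omega$. Let $s$ be a non-zero vector of $P$. The forms $\omega_j(s,\cdot)$ span the annihilator of $P$, so $\omega_j(s,p')\neq0$ for some $j$. Also, $p$ is not in the radical of every $\omega_j$. By (\ref{clm:transfer}), there is a form $\beta\in\cL$ of rank two such that $\beta(s,p')\neq0$ and $p$ is not in the radical of $\beta$. Since $\beta(s,p)=0$, the vectors $s$ and $p$ have parallel non-zero images modulo this radical. Hence $\beta(p,p')\neq0$. This proves (\ref{clm:short}).
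\medskip

Finally, let $S$ be a full system of rank $r$. We show by induction that $\eps(S)=1+q^a[r-1]$, which is clear when $r=1$. For $r\geq2$, let $s$ have weight one. The lines of $S$ through $s$ correspond to the points $P$ of $S/s$, and the line corresponding to $P$ has dimension $w_P+1$. By (\ref{clm:short}), it has $q^{w_P}$ points other than $\langle s\rangle$. The points of $S/s$ partition its $q^{r+a-2}-1$ non-zero vectors, and so
\[ \eps(S)=1+\sum_Pq^{w_P}=1+(q^{r+a-2}-1)+\eps(S/s)=q^{r+a-2}+1+q^a[r-2], \]
which equals $1+q^a[r-1]$.
\end{proof}

\end{document}
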